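# Exact dark solitons in a nonresonantly pumped polariton condensate and a proof of their instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the open-dissipative Gross-Pitaevskii equation with a dynamical exciton reservoir has exact stationary dark solitons, and that they are unstable. Explicit inequalities guarantee a soliton that has a real positive Bogoliubov growth rate and is nonlinearly unstable. They involve no expansion in the gain and no elimination of the reservoir. For any repulsive interactions they hold at all sufficiently high pump powers, and for an explicit class of materials at every power above threshold. Near threshold we treat arbitrary material constants, and obtain the growth rate $\gamma_C(P/P_{\rm th}-1)/3$ from a Bogoliubov mode found in closed form.

---

An exciton-polariton condensate loses particles continuously. Under nonresonant pumping it is refilled from an exciton reservoir, which also shifts its energy and responds with a delay [1]. A density notch in such a fluid is a region of net gain, so a stationary dark soliton must emit a current on both sides.

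Xue and Matuszewski [2] predicted long-lived dark solitons in this system from a variational ansatz and simulations. They explained the eventual decay by analogy with the Bekki-Nozaki holes [3] of the complex Ginzburg-Landau equation (CGLE), which accelerate under a quintic perturbation [4]. Smirnov et al. [5] derived decay laws by formal perturbation theory about the conservative soliton, assuming a weakly perturbed reservoir. Korteweg-de Vries [6] and variational [7] descriptions followed, and trapped or periodically pumped condensates have been studied numerically [8].

Rigorous results cover holes of the CGLE near its conservative and real limits, without a reservoir [9], and the initial value problem for the reservoir model [10]. To our knowledge, neither the existence nor the instability of a dark soliton has been proved for the reservoir model.

In this Letter we prove both. We construct the soliton with error bounds on its profile, show that it has a real unstable mode, and deduce nonlinear instability. For the material constants of Ref. [2], existence holds for all $P\ge2.3P_{\rm th}$ and instability for all $P\ge2.4P_{\rm th}$. We then show that the weak-pumping rate of Ref. [5] is asymptotically exact without any smallness assumption on the material constants. The analysis also shows that the quintic term is not the cause of the instability.

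***The model.*** We consider an infinite, uniformly pumped wire described by [1,2]

$$
\begin{aligned}
i\hbar\psi_t&=-\frac{\hbar^2}{2m^*}\psi_{xx}+(g_C|\psi|^2+g_Rn)\psi+\frac{i\hbar}{2}(Rn-\gamma_C)\psi,\\
n_t&=P-(\gamma_R+R|\psi|^2)n,
\end{aligned}\tag{1}
$$

with all constants positive. Let $P_{\rm th}=\gamma_C\gamma_R/R$ and $\alpha=P/P_{\rm th}-1>0$. We measure $|\psi|^2$ in units of $\alpha\gamma_R/R$, $n$ in units of $\gamma_C/R$, and $x$ in units of $\sqrt{\hbar/2m^*}$. Then

$$
\psi_t=i\psi_{xx}-i(a|\psi|^2+gn)\psi+\gamma(n-1)\psi,\qquad
\tau n_t=1+\alpha-(1+\alpha|\psi|^2)n,\tag{2}
$$

where

$$
a=\frac{\alpha g_C\gamma_R}{\hbar R},\qquad g=\frac{g_R\gamma_C}{\hbar R},\qquad \gamma=\frac{\gamma_C}{2},\qquad \tau=\frac1{\gamma_R}.
$$

A stationary state $\psi=\phi(x)e^{-i(a+g+k^2)t}$ with density $\rho=|\phi|^2$ has $n=N(\rho)=(1+\alpha)/(1+\alpha\rho)$ and obeys

$$
\phi''=(V-k^2+iG)\phi,\tag{3}
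$$

$$
V=-(1-\rho)f(\rho),\qquad f=a-\frac{g\alpha}{1+\alpha\rho},\qquad G=\frac{\gamma\alpha(1-\rho)}{1+\alpha\rho}.
$$

By a *dark soliton* we mean an odd solution with $\phi'(0)>0$ and $\rho'>0$ for $x>0$, such that $\rho\to1$ and $\phi'/\phi\to ik$ exponentially as $x\to\infty$. The emitted wavenumber $k>0$ is part of the unknown.

***Analytical results.*** For $x>0$ write $\phi=Ae^{i\theta}$ with $\theta(0)=0$, and set $q=\theta'$, $j=\rho q$, $p=A'/A$ and $Z=A'^2$. Equation (3) becomes

$$
A''=(j^2/A^4+V-k^2)A,\qquad j'=GA^2.\tag{4}
$$

Take $\rho$ as the independent variable and put $\zeta=Z/(1-\rho)^2$. A dark soliton then satisfies $k=j(1)$ and

$$
Z=\int_\rho^1(k^2-q^2-V)\,d\rho',\qquad
j=\int_0^\rho s\,d\rho',\qquad
s=\frac{G}{2p}=\frac{\gamma\alpha\sqrt\rho}{2(1+\alpha\rho)\sqrt\zeta}.\tag{5}
$$

Without the flow terms $k^2-q^2$, the function $\zeta$ would equal

$$
\zeta_0(\rho)=\int_0^1(1-t)\,f\big(\rho+t(1-\rho)\big)\,dt .
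$$

Like $f$, this function is increasing and concave. Its end values are

$$
M_0=\zeta_0(0)=\frac a2-g\,\frac{(1+\alpha)\ln(1+\alpha)-\alpha}{\alpha},\qquad
M_1=\zeta_0(1)=\frac a2-\frac{g\alpha}{2(1+\alpha)}.
$$

Equation (5) at $\rho=0$ gives $\phi'(0)^2=M_0+k^2-\int_0^1q^2d\rho$. Hence for $M_0<0$ no dark soliton has $k^2\le|M_0|$.

Suppose $M_0>0$, choose $0<\delta<M_0$, and define

$$
m_i=M_i-\delta,\qquad \ell=m_0(1-\rho)+m_1\rho,\qquad
\bar s=\frac{\gamma\alpha\sqrt\rho}{2(1+\alpha\rho)\sqrt\ell},\qquad S=\max_{0\le\rho\le1}\bar s .
$$

**Result 1.** *If*

$$
S^2\le\delta,\tag{6}
$$

*then Eq. (2) has a dark soliton with $0<k\le S$. Its profile satisfies*

$$
x=\int_0^{|\phi(x)|}\frac{dA}{(1-A^2)\sqrt{\zeta(A^2)}},\qquad
\ell\le\zeta_0-\delta\le\zeta\le\zeta_0+\frac\delta2 .\tag{7}
$$

*Proof.* Let $\mathcal C$ be the set of Lipschitz functions on $[0,1]$ with $j(0)=0$ and $0\le j_\rho\le\bar s$. It is convex and compact in the uniform norm.

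For $j\in\mathcal C$ put $k=j(1)$ and $q=j/\rho$. Both lie in $[0,S]$, and $\rho q\le k\le\rho q+(1-\rho)S$. Therefore

$$
q^2-k^2\le(1-\rho^2)q^2\le2S^2(1-\rho),
$$

$$
k^2-q^2\le(1-\rho)(S-q)(S+q)\le S^2(1-\rho).
$$

Define $Z$ by the first formula in (5). Integration gives $\zeta_0-S^2\le\zeta\le\zeta_0+S^2/2$. Together with (6) and the concavity of $\zeta_0$, this yields the inequalities in (7).

Consequently $0\le s\le\bar s$, and the second formula in (5) returns an element of $\mathcal C$. This map is continuous by dominated convergence, so Schauder's theorem provides a fixed point. It has $k>0$ because $s>0$ for $\rho>0$.

Now solve $A'=\sqrt{Z(A^2)}$ and $\theta'=q(A^2)$ with $A(0)=\theta(0)=0$, where $Z(0)\ge m_0>0$. Differentiation recovers (4), so $\phi=Ae^{i\theta}$ solves (3) for $x>0$, with $\phi(0)=0$ and $\phi'(0)>0$. Its odd extension solves (3) on the whole line. Finally, $\zeta\ge m_0$ makes $1-\rho$ decay exponentially, and both $p$ and $q-k$ are $O(1-\rho)$. ∎

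Equation (7) replaces the variational width of Ref. [2] by two-sided bounds on an exact profile.

***Bogoliubov analysis.*** Perturb $\phi$ by $u(x)e^{\lambda t}$ and $n$ by $\delta n(x)e^{\lambda t}$, with $\lambda$ real. The reservoir equation gives, exactly,

$$
\delta n=-\frac{2\alpha N\,{\rm Re}(\bar\phi u)}{1+\alpha\rho+\tau\lambda},
$$

and the condensate equation becomes

$$
u''=(V-k^2+iG)u+2\phi\,W_\lambda{\rm Re}(\bar\phi u)-i\lambda u,\qquad
W_\lambda=a-\frac{(g+i\gamma)\alpha N}{1+\alpha\rho+\tau\lambda}.\tag{8}
$$

We write the case $\lambda=0$ as $\mathcal Lu=0$, with all terms moved to the left. It has the solutions $\phi'$ and $i\phi$. Define

$$
w=\frac{\alpha(1+\alpha)\rho}{(1+\alpha\rho)^3},\qquad
\bar\rho=\frac{\int_0^1\rho w\,d\rho}{\int_0^1w\,d\rho}=\frac{2(1+\alpha)^2\ln(1+\alpha)-\alpha(2+3\alpha)}{\alpha^3},
$$

$$
\kappa=\max_{0\le\rho\le1}\frac{(\gamma\alpha)^2\rho}{3\sqrt{m_0}\,(1+\alpha\rho)\,\ell^{3/2}} .
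$$

**Result 2.** *Suppose that, in addition to (6),*

$$
\kappa\le\frac12,\qquad
\kappa\sqrt{M_1+\delta/2}+\frac{2\gamma^2\alpha}{3g\sqrt{m_0}}<\sqrt{m_1}\,\frac{1-\bar\rho}{\sqrt{\bar\rho}} .\tag{9}
$$

*Then, for every $\tau>0$, every dark soliton obeying (7) has an exponentially localized mode with $u$ even and $\lambda$ real and positive.*

The proof compares the signs of an Evans function at small and large $\lambda$, following the strategy of Pego and Weinstein [11]. We use the standard theory of exponential dichotomies for linear systems with convergent coefficients [12].

*Step 1: the Evans function.* For $x\ge0$ put $u=e^{i\theta}v$ and $v=r+i\vartheta$. Equation (8) becomes

$$
v''+i\lambda v=-2iqv'-iq'v+(q^2+V-k^2+iG)v+2\rho W_\lambda r.\tag{10}
$$

Write $W_\lambda=U-i\Gamma$ at $\rho=1$, so that $\Gamma>0$. The limiting system at infinity is

$$
r''-2k\vartheta'=2Ur+\lambda\vartheta,\qquad \vartheta''+2kr'=-(\lambda+2\Gamma)r.\tag{11}
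$$

It has solutions proportional to $e^{-\nu x}$ when

$$
\nu^2(\nu^2-2U)+(\lambda-2k\nu)(\lambda+2\Gamma-2k\nu)=0.
$$

For $\lambda>0$ no root is imaginary. Indeed, for imaginary $\nu$ the imaginary part of this equation forces $\nu=0$, which is not a root.

At $\lambda=0$ one root vanishes, and the others solve $\nu^3+(4k^2-2U)\nu=4k\Gamma$. This cubic has exactly one positive root $\nu_f$. The remaining two have negative sum and positive product, hence negative real parts. The zero root continues as $\nu_s\simeq\lambda/2k$. So for every $\lambda>0$ the decaying solutions of (10) form a real plane $E(\lambda)$.

On the decaying plane of (11), $r$ obeys a second-order equation, and $r\equiv0$ forces $\vartheta\equiv0$. Thus $(r,r')$ are coordinates on that plane. For a basis $u_1,u_2$ of $E(\lambda)$, the quantity $r_1'r_2-r_1r_2'$ therefore has a fixed sign at large $x$. We choose a basis, continuous in $\lambda$, that makes it positive, and set

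$$
D(\lambda)={\rm Im}\big[\,\overline{u_1'(0)}\,u_2'(0)\big].
$$

A zero of $D$ gives a decaying solution with $u'(0)=0$, which extends to an even mode.

*Step 2: $D>0$ for large $\lambda$.* Multiply the right side of (10) by $t\in[0,1]$. This multiplies $k,U,\Gamma$ in (11) by $t$. No root becomes imaginary, and the orientation rule remains valid.

Suppose a decaying solution has $v'(0)=0$. Multiply the equation by $\bar v$, integrate over $x>0$, and take the imaginary part. The terms containing $q$ give the total derivative $-t(q|v|^2)'$, which drops out because $q(0)=0$. We obtain $\lambda\le\sup(G+2|W_\lambda|)$, and the right side is bounded uniformly in $\lambda\ge0$.

For large $\lambda$ the sign of $D$ is therefore independent of $t$. At $t=0$ the basis $v_1=\exp[-(1-i)\sqrt{\lambda/2}\,x]$, $v_2=iv_1$ is positively oriented and gives $D=\lambda>0$.

*Step 3: the slope at $\lambda=0$.* Fix a small $\epsilon>0$. The solutions that are $O(e^{\epsilon x})$ form a plane that is smooth in $\lambda$ near zero and equals $E(\lambda)$ for $\lambda>0$. At $\lambda=0$ it is spanned by $\phi'-ik\phi$ and $i\phi$, which belong to the exponents $\nu_f$ and $0$.

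Continue the corresponding eigenvectors of (11) to small $\lambda>0$. The first has $r_f>0$, because $r=A'>0$ at $\lambda=0$. The second has $\vartheta>0$, hence $r_s<0$ by the second equation in (11). Since $(\nu_s-\nu_f)r_fr_s>0$, this pair is positively oriented.

We may therefore take a smooth basis with $u_1=\phi'$ and $u_2=i\phi$ at $\lambda=0$. As $\phi''(0)=0$, we have $D(0)=0$ and $D'(0)=\phi'(0)\,{\rm Re}\,\dot u_1'(0)$, where the dot denotes $\partial_\lambda$ at zero. Differentiating (8) gives

$$
\mathcal L\dot u_1=-i\phi'+2\tau(g+i\gamma)pw\,\phi .
$$

The Galilean identity $\mathcal L(ix\phi)=2i\phi'$ removes the first term. With $\dot u_1=-ix\phi/2+\tau\tilde u$ we find

$$
\mathcal L\tilde u=2(g+i\gamma)pw\,\phi,\qquad D'(0)=\tau\phi'(0)\,{\rm Re}\,\tilde u'(0).\tag{12}
$$

Any equation $\mathcal Lu=F(x)\phi$ reduces to second order; a related reduction for the CGLE appears in Ref. [4]. Let $\delta A$ and $\delta j$ be the first variations produced by $u$. The variations of $Z$ and $j$ at fixed density are

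$$
Y=2A'\delta A'-2A''\delta A,\qquad J=\delta j-2sA\,\delta A .
$$

Linearizing (4) and differentiating these expressions, we get

$$
Y_\rho=\frac{2q}{\rho}J+{\rm Re}\,F,\qquad J_\rho=-\frac{s}{2Z}Y+\frac{{\rm Im}\,F}{2p}.\tag{13}
$$

At the origin,

$$
Y(0)=2\phi'(0)\,{\rm Re}\,u'(0),\qquad J(0)=-\phi'(0)\,{\rm Im}\,u(0).\tag{14}
$$

Let $(Y,J)=(\eta,\xi)$ be the solution of (13) with $F=0$, $\eta(0)=0$ and $\xi(0)=1$. For the pair $(Y,J)$ belonging to $\tilde u$,

$$
(\xi Y-\eta J)_\rho=w\,(2gp\,\xi-\gamma\eta).
$$

The equilibrium $(A,A',j)=(1,0,k)$ of (4) is hyperbolic, since its exponents correspond to the three nonzero roots of Step 1. The forcing in (12) decays exponentially and $\tilde u=O(e^{\epsilon x})$, so $\delta A$, $\delta A'$ and $\delta j$ tend to zero. Thus $J\to0$ and $Y=o(1-\rho)$ as $\rho\to1$.

Step 4 shows that $\eta$ and $(1-\rho)\xi$ are bounded. The boundary term at $\rho=1$ therefore vanishes, and

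$$
D'(0)=-\frac\tau2\,\mathcal I,\qquad \mathcal I=\int_0^1w\,(2gp\,\xi-\gamma\eta)\,d\rho .\tag{15}
$$

*Step 4: $\mathcal I>0$.* Put $b=4\gamma\alpha/(3\sqrt{m_0})$. From $\zeta\ge\ell\ge m_0$ and the definition of $\kappa$,

$$
\frac{2q}{\rho}\le\frac{b}{2\sqrt\rho},\qquad \frac{s}{2Z}\le\frac{\kappa}{b\sqrt\rho\,(1-\rho)^2}.
$$

While $\eta>0$, the ratio $y=\xi/\eta$ starts from $+\infty$. Because $\kappa\le1/2$, it satisfies

$$
y_\rho=-\frac{s}{2Z}-\frac{2q}{\rho}y^2\ \ge\ -\frac{1}{2b\sqrt\rho\,(1-\rho)^2}-\frac{b}{2\sqrt\rho}\,y^2 .
$$

The function $y_*=-\sqrt\rho/[b(1-\rho)]$ solves the corresponding equality, so $y\ge y_*$. A first zero of $\eta$ in $(0,1)$ would send $y$ to $-\infty$. Hence $\eta>0$ throughout. This is a form of Nehari's nonoscillation criterion [13].

The homogeneous equations (13) now give, in turn,

$$
\xi\le1,\qquad \eta\le b\sqrt\rho,\qquad \xi\ge1-\frac{\kappa\rho}{1-\rho}.
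$$

We have $p=(1-\rho)\sqrt{\zeta/\rho}$ and $m_1\rho\le\zeta\le M_1+\delta/2$. It follows that

$$
2gp\,\xi-\gamma\eta\ \ge\ 2g\sqrt{m_1}\,(1-\rho)-\Big(2g\kappa\sqrt{M_1+\delta/2}+\gamma b\Big)\sqrt\rho .
$$

Average this with the weight $w$. The mean of $\sqrt\rho$ is at most $\sqrt{\bar\rho}$, so (9) gives $\mathcal I>0$. Thus $D$ is negative for small $\lambda>0$ and positive for large $\lambda$, and it has a positive zero. ∎

Equation (15) also bears on the mechanism of decay. In the CGLE with diffusion, a quintic term produces acceleration by destroying the family of moving holes [4]. Equation (2) has no diffusion, and at $\tau=0$ it is Galilean invariant for any $V$ and $G$. The family then survives the quintic term and all higher ones. What lifts the degeneracy is the reservoir delay, as the factor $\tau$ in (15) shows.

***Nonlinear instability.*** The unstable mode is followed by an exact solution of the nonlinear equations.

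**Result 3.** *Assume (6) and (9), and fix any window $|x|\le X$. There are $\lambda,c>0$ and a solution of (2) for $t\le0$ whose deviation from the soliton is $O(e^{\lambda t})$ in $H^1\times H^1$, while*

$$
\inf_{x_0,\chi}\ \sup_{|x|\le X}\big|\psi(x,0)-e^{i\chi}\phi(x-x_0)\big|\ge c .
$$

Thus perturbations of arbitrarily small size $\sigma$ move the field a fixed distance from all translated and phase-rotated solitons, within a time $\lambda^{-1}\ln(1/\sigma)+O(1)$.

*Proof.* In the rotating frame the deviation $\Phi=(u,\delta n)$ obeys $\Phi_t=L\Phi+\mathcal N(\Phi)$. The map $\mathcal N$ is quadratic plus cubic on the algebra $H^1\times H^1$. The operator $L$ is a bounded perturbation of $(i\partial_x^2,0)$, so $\|(z-L)^{-1}\|\le(z-\omega)^{-1}$ for real $z$ above some $\omega$.

Choose a real eigenvalue $\lambda>0$ larger than half the supremum of the real eigenvalues. Then $l\lambda$ is not an eigenvalue for any integer $l\ge2$. By Step 1 and reflection symmetry, Eq. (8) is hyperbolic at both ends, with two stable and two unstable directions at each. Such an operator is Fredholm of index zero [12]. Hence the inverses $(l\lambda-L)^{-1}$ exist and are bounded uniformly in $l\ge2$.

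As in the parameterization method [14], we seek $\Phi=\sum_{l\ge1}e^{l\lambda t}\Phi_l$. We take $\Phi_1$ to be $\varepsilon$ times the eigenvector, and require

$$
\Phi_l=(l\lambda-L)^{-1}[\mathcal N(\Phi)]_l,\qquad l\ge2,
$$

where $[\cdot]_l$ is the coefficient of $e^{l\lambda t}$. For small $\varepsilon$ this is a contraction in the norm $\sum_l\|\Phi_l\|$, and $\sum_{l\ge2}\|\Phi_l\|=O(\varepsilon^2)$.

Suppose that the infimum in the statement were $o(\varepsilon)$ along a sequence $\varepsilon\to0$. The nearly optimal $x_0$ and $\chi$ (modulo $2\pi$) would tend to zero. They would be $O(\varepsilon)$, since $\phi'$ and $i\phi$ are independent. In the limit, the mode $u$ would equal a real combination of $\phi'$ and $i\phi$ on the window, and by analyticity everywhere. This is impossible, because $k>0$ and so no nonzero combination of them decays at both ends. ∎

***Pumping close to threshold.*** Near threshold no condition on the material is needed, and the growth rate can be computed.

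**Result 4.** *For arbitrary positive material constants there is $\alpha_0>0$ such that a dark soliton exists for $0<\alpha<\alpha_0$. It has a localized mode, with a possibly complex eigenvalue*

$$
\lambda=\frac{\gamma_C}{3}\Big(\frac{P}{P_{\rm th}}-1\Big)\,[1+o(1)],\qquad P\to P_{\rm th}.\tag{16}
$$

Smirnov et al. [5] obtained this rate formally, for $\gamma_C\ll\gamma_R$, as a perturbation of the conservative soliton. Result 4 holds for any ratio of gain to interaction, including the case where the reservoir makes the effective interaction attractive.

*Proof.* The relations $3\beta K^2=\gamma$ and $(2-\beta^2)K^2=a/\alpha-g$ determine unique $\beta,K>0$, independent of $\alpha$. Measure time in units of $1/(\alpha K^2)$ and length in units of $1/(K\sqrt\alpha)$. Equations (3) and (8) are then smooth in $\alpha$ at $\alpha=0$, where

$$
W_\lambda=W:=(1-i\beta)(2-i\beta),\qquad V+iG=W(\rho-1).
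$$

In this limit (3) has the Bekki-Nozaki solution [3]

$$
\phi=T\,(\cosh x)^{i\beta},\qquad T=\tanh x,\qquad k=\beta .
$$

We find that (8) has the exact even mode

$$
u=(1-i\beta)(\cosh x)^{i\beta-2},\qquad \lambda=2\beta .\tag{17}
$$

Indeed, ${\rm Re}(\bar\phi u)=T\,{\rm sech}^2x$, and both sides of (8) equal

$$
\big[4-\beta^2-4i\beta-(6-\beta^2-5i\beta)\,{\rm sech}^2x\big]u .
$$

In the original units, $\lambda=2\beta K^2\alpha=\gamma_C\alpha/3$. It remains to show that the soliton and the mode persist for $\alpha>0$.

The stable manifold of the equilibrium $(1,0,k)$ of (4) is a curve. It is locally a graph over $A$ and is smooth in $(k,\alpha)$. It defines a smooth family of solutions $\phi(x;k,\alpha)$ of (3). The implicit function theorem solves $\phi(x_0;k,\alpha)=0$ for $(x_0,k)$, provided that ${\rm Im}\,\partial_k\phi(0)\ne0$ at $(k,\alpha)=(\beta,0)$.

By (14) we need $J(0)\neq0$ for $u=\partial_k\phi$. Here $F=-2\beta$, and $J$ is smooth up to $\rho=1$ with $J(1)=1$. In the variable $T=\sqrt\rho$, Eq. (13) reads

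$$
Y_T=4\beta(J-T),\qquad J_T=-\frac{Y}{4\beta\Pi},\qquad \Pi=\frac{(1/T-T)^2}{6\beta^2}.
$$

Hence $H=J-T$ satisfies

$$
(\Pi H_T)_T+H=-\Pi_T,\qquad H(1)=0 .
$$

Near $T=1$ we have $\Pi\simeq\Pi_2(1-T)^2$ with $\Pi_2>0$. This gives $H\simeq2\Pi_2(1-T)/(1+2\Pi_2)>0$.

Now consider $e=H^2+2\Pi_TH+\Pi H_T^2$, which vanishes at $T=1$. Its derivative is

$$
e_T=2\Pi_{TT}H-\Pi_TH_T^2 .
$$

Since $\Pi$ is decreasing and convex, $e_T>0$ wherever $H>0$. At the largest zero of $H$ in $(0,1)$ we would therefore have $e<0$, although $e=\Pi H_T^2\ge0$ there. So $H>0$ on $(0,1)$. If $J(0)$ were zero, we would have $J=O(T^3)$ and $H<0$ near $T=0$. Thus $J(0)\ne0$.

Translate the zero $x_0$ to the origin and rotate the phase so that $\phi'(0)>0$. The solution is odd by uniqueness. Its density is increasing on bounded intervals by continuity, and in the tail because it lies on the stable manifold. It is therefore a dark soliton.

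Viewed as a system for $(r,\vartheta)$, Eq. (10) extends analytically to complex $\lambda$. The function $D$ can be chosen analytic near the positive axis and continuous in $\alpha$. Steps 1 and 2 also apply at $\alpha=0$, so $D$ is not identically zero and its zero at $2\beta$ is isolated. Rouché's theorem then gives (16). ∎

The mode (17) belongs to the cubic equation, so the instability is present without any quintic term. In the terminology of Ref. [4] it is a core instability.

***Range of pump powers.*** If (6) and (9) hold at one pump power, they hold at all higher ones. To see this, keep $\delta/\alpha$ fixed. Both $M_0/\alpha$ and $M_1/\alpha$ increase with $\alpha$, and so does $\ell/\alpha$. It follows that

$$
\frac{S^2}{\alpha},\qquad \kappa,\qquad \frac{M_1+\delta/2}{m_1},\qquad \frac{\alpha}{\sqrt{m_0m_1}}
$$

all decrease. So does $\bar\rho$, because the weight $w$ shifts toward smaller $\rho$. Dividing the second inequality in (9) by $\sqrt{m_1}$ proves the claim.

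The maxima have simple bounds. With $d=M_1-M_0$,

$$
S^2\le\frac{(\gamma\alpha)^2}{4\big(\sqrt d+\sqrt{2\alpha m_0}\big)^2},\qquad
\kappa\le\frac{(\gamma\alpha)^2}{3m_0\big(\alpha m_0+\tfrac{3\sqrt3}{2}d\big)} .\tag{18}
$$

They follow from $(1+\alpha\rho)^2\ge1+2\alpha\rho$ and from $(1+z)^{3/2}\ge\max(1,\tfrac{3\sqrt3}{2}z)$ with $z=d\rho/m_0$. We draw four consequences.

(i) *Strong pumping.* Take $\delta=a/4$ and let $\alpha\to\infty$. Then $m_0$ and $m_1$ grow like $\alpha$, $S$ stays bounded, and $\kappa,\bar\rho\to0$. For every material, Results 1–3 hold at all sufficiently high powers.

(ii) *All powers.* Suppose that

$$
g_R\ge\hbar R,\qquad g_C\gamma_R\ge(g_R+2\hbar R)\gamma_C .
$$

Equivalently, $g\ge2\gamma$ and $\Delta:=a/\alpha-g\ge4\gamma$. Take $\delta=\alpha\Delta/10$. As $\alpha\to0$, we have $\ell/\alpha\to0.4\Delta$ and $\bar\rho\to2/3$. In this limit the definitions give $S^2/\delta<0.40$ and $\kappa<0.131$. After division by $\sqrt{m_1}$, the left side of the second inequality in (9) is below $0.37$ and the right side exceeds $0.40$. Results 1–3 thus hold for *every* $P>P_{\rm th}$.

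(iii) *Weak scattering.* Fix a pump ratio with $M_0>0$, take $\delta=M_0/2$, and let $R\to0$. Then $a$ and $g$ grow like $1/R$, and (6) and (9) eventually hold. Since $M_0<0$ requires $k^2>|M_0|$, the zero of $M_0$ is the sharp limit of existence for solitons with weak outflow.

(iv) *The constants of Ref. [2].* Here $a=0.8054\,\alpha$, $g=1.0739$ and $\gamma=1/12$, all in ps$^{-1}$. Evaluating (18) gives the following values, also in ps$^{-1}$.

| $P/P_{\rm th}$ | $M_0$ | $M_1$ | $\delta$ | bound on $S^2$ |
|---|---|---|---|---|
| 2.3 | 0.0149 | 0.2200 | 0.009 | 0.0089 |
| 2.4 | 0.0260 | 0.2506 | 0.007 | 0.0069 |

In the second row $\kappa<0.40$ and $\bar\rho=0.512$. The left side of the second inequality in (9) is below $0.25\ {\rm ps}^{-1/2}$, and the right side exceeds $0.33\ {\rm ps}^{-1/2}$. The soliton therefore exists for all $P\ge2.3P_{\rm th}$ and is linearly and nonlinearly unstable for all $P\ge2.4P_{\rm th}$.

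For these constants $M_0$ vanishes at $P\approx2.15P_{\rm th}$. The oscillating and exploding states displayed in Ref. [2], with a finite pump spot and $P$ between $2.02P_{\rm th}$ and $2.12P_{\rm th}$, lie just below this value and are not covered by Results 1–3. Their location suggests that they mark the loss of the stationary soliton, but we have not proved this.

In conclusion, the reservoir model supports exact stationary dark solitons, and throughout an explicit nonperturbative range they are linearly and nonlinearly unstable. Near threshold they exist for every material and have an unstable mode whose leading growth rate is independent of the interactions. Uniqueness, the final state after the decay, and the intermediate powers at which (6) or (9) fails remain open.
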